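\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,dsfont,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathds{1}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Nm}{\mathrm{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoreme}{Th\'eor\`eme}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Pure motives with Chow groups of bounded niveau}
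\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $k$ be a perfect field and $r$ an integer. We prove that a Chow motive
over $k$ is a direct summand of a sum of twisted motives of varieties of
dimension at most $r$ if and only if, for every $i$, its $i$-cycles are
universally supported in dimension $i+r$. The coefficient ring is arbitrary,
except that a positive characteristic has to be inverted when $r\geq 4$. With
rational coefficients it is enough to test algebraically trivial cycles over
a universal domain, and for $r\leq 2$ the motive is a direct sum of twisted
summands of motives of surfaces. The case $r=1$, with rational coefficients
and $k$ algebraically closed, is a theorem of Vial.

\vskip 0.5\baselineskip

\begin{center}{\bf R\'esum\'e}\end{center}
\noindent{\bf Motifs purs dont les groupes de Chow sont de niveau born\'e.}
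Un motif de Chow sur un corps parfait est facteur direct d'une somme de
motifs tordus de vari\'et\'es de dimension au plus $r$ si et seulement si,
pour tout $i$, ses $i$-cycles sont universellement support\'es en dimension
$i+r$. Les coefficients sont quelconques, quitte \`a inverser l'exposant
caract\'eristique lorsque $r\geq 4$. Le cas $r=1$, \`a coefficients
rationnels sur un corps alg\'ebriquement clos, est d\^u \`a Vial.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Soient $k$ un corps parfait et $\Lambda$ un anneau commutatif. Disons que le
groupe $CH_i(M)$ d'un motif $M=(X,p)$ est de niveau $\leq r$ si, pour toute
extension $L/k$, chaque classe de $CH_i(M_L)$ est support\'ee par un ferm\'e
de $X$, d\'efini sur $k$, de dimension au plus $i+r$.

\begin{theoreme}[cf. theorems \ref{main} and \ref{sum}]
Supposons que $r\leq 3$ ou que l'exposant caract\'eristique de $k$ soit
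inversible dans $\Lambda$. Les groupes de Chow d'un motif $M$ \`a
coefficients dans $\Lambda$ sont tous de niveau $\leq r$ si et seulement si
$M$ est facteur direct d'une somme finie $\bigoplus_i\h(Z_i)(i)$, o\`u les
$Z_i$ sont projectives et lisses de dimension au plus $r$. Si de plus
$\Lambda=\Q$ et $r\leq 2$, un tel motif s'\'ecrit $\bigoplus_i M_i(i)$ avec
$M_i$ facteur direct de $\h(Z_i)$.
\end{theoreme}

Pour $\Lambda=\Q$ et $k$ alg\'ebriquement clos, le cas $r=0$ remonte \`a
Jannsen \cite{Jannsen} et Kimura \cite{Kim}, et le cas $r=1$ est le
th\'eor\`eme principal de \cite{Vial1}. La preuve suit la d\'ecomposition de
la diagonale de Bloch--Srinivas, Paranjape et Laterveer. Le point nouveau est
que le reste obtenu apr\`es $i$ \'etapes transforme tout $i$-cycle support\'e
en dimension $i+r$ en un cycle param\'etr\'e par une vari\'et\'e de dimension
au plus $r$.

\section{Introduction}

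Throughout, $k$ is a perfect field, $\Lambda$ is a commutative ring, and Chow
groups have coefficients in $\Lambda$. Varieties may be disconnected, and a
scheme of negative dimension is empty. We write $\M(k,\Lambda)$ for the
category of Chow motives \cite{Scholl}, with the covariant conventions of
\cite{Vial1}:
$$\Hom((X,p,n),(Y,q,m))=q\circ CH_{\dim X+n-m}(X\times Y)\circ p .$$
Every motive has a presentation $M=(X,p,n)$ with $X$ equidimensional, and
$CH_i(M)=p_*CH_{i-n}(X)$. The motives $\one(i)$, $i\in\Z$, are the Lefschetz
motives. Let
$$\M_{\leq r}(k,\Lambda)\subset\M(k,\Lambda)$$
be the full subcategory of direct summands of finite sums
$\bigoplus_i\h(Z_i)(i)$, with $Z_i$ smooth projective of dimension $\leq r$.
It is stable under twists and duality.

For $k$ algebraically closed, Vial \cite{Vial1} proved that a motive with
rational coefficients has representable Chow groups if and only if it is a sum
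of Lefschetz motives and twisted $\h_1$'s of abelian varieties. This describes
$\M_{\leq 1}(k,\Q)$ in terms of Chow groups, and it extends results of Jannsen
\cite{Jannsen}, Esnault--Levine \cite{EL}, Kimura \cite{Kim} and
Gorchinskiy--Guletskii \cite{GG}. Theorem \ref{main} describes
$\M_{\leq r}(k,\Lambda)$ for every $r$: its objects are the motives whose
$i$-cycles are supported in dimension $i+r$. Theorem \ref{sum} turns this into
a direct sum decomposition for $r\leq2$ with rational coefficients, and for
$r\leq1$ with integral coefficients over an algebraically closed field. In
general ``direct summand'' cannot be improved to ``direct sum'' (example
\ref{counter}). With rational coefficients and $r\geq3$, we obtain that
improvement only under a finite-dimensionality assumption.

Several extensions of Vial's theorem are known. Totaro
\cite[Th.~4.1]{Totaro} showed, for arbitrary coefficients, that a motive whose
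Chow groups do not grow under field extensions is a summand of a sum of
Lefschetz motives. Vial \cite[Th.~4 and 3.18]{VialAb} characterized motives of
abelian type, and showed that a morphism which is surjective on Chow groups
over a universal domain has a section. Bondarko and Sosnilo \cite{BoS}
extended the latter statement to more general coefficients and to mixed
motives. To conclude from these results that $M$ lies in $\M_{\leq r}$, one
must already have correspondences from $r$-dimensional varieties which
generate the Chow groups of $M$.

The condition on supports was studied by Laterveer \cite{Lat}, after
Bloch--Srinivas \cite{BS} and Paranjape \cite{Par}. For a variety of dimension
$d$ it gives a decomposition of the diagonal into cycles on products
$V_i\times W_i$, with $\dim V_i\leq d-i$ and $\dim W_i\leq i+r$. For $r=1$
these cycles are divisors, and the theory of the Picard variety produces the
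required curves. No such theory is available for $r\geq2$. In homology, the
analogous passage from supports to correspondences is the comparison of the
coniveau and niveau filtrations, obtained in \cite{VialNiv} from the Lefschetz
standard conjecture. Our main new ingredient is proposition \ref{key}, which
makes this passage unconditionally once the cycles of smaller dimension have
been dealt with.

The only desingularization we need takes place in dimension $r$:
\begin{itemize}
\item[$(R_r)$] Every integral projective $k$-scheme of dimension $\leq r$
  receives finitely many generically finite surjective morphisms from smooth
  projective connected varieties, whose degrees generate the unit ideal of
  $\Lambda$.
\end{itemize}
In characteristic zero this always holds, by Hironaka's theorem. In positive
characteristic it holds for all $\Lambda$ if $r\leq3$, because projective
resolutions exist in these dimensions \cite{CP}. It holds for all $r$ if the
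characteristic is invertible in $\Lambda$, because Gabber's theorem
\cite[Th.~2.1]{IT} gives such a morphism of degree prime to any given prime
$\ell\neq\mathrm{char}\,k$.

We use the following standard facts \cite[Ch.~6, 8, 16]{Fulton}. A class is
\emph{supported} on a closed subset $T$ if it comes from $CH_*(T)$, or
equivalently if it vanishes outside $T$. Let $S$ be a $k$-scheme of finite
type. Correspondences between smooth projective varieties act on the groups
$CH_*(S\times -)$, compatibly with proper push-forward and flat pull-back in
$S$. For $M=(X,p,n)$ we put $CH_j(S\times M)=p\circ CH_{j-n}(S\times X)$. If
$S$ is smooth projective of pure dimension $j$, this is $\Hom(\h(S),M)$.

If $S$ is smooth, a class $\gamma\in CH_*(S\times Y)$ has a fibre
$\gamma_s\in CH_*(Y_K)$ at each field-valued point $s\in S(K)$. Taking fibres
commutes with extension of $K$. A closed point $x$ of $S_L$ is sent by $\gamma$
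to $\Nm_{\kappa(x)/L}(\gamma_x)$, where $\Nm$ denotes push-forward along a
finite field extension. The next lemma is also well known; compare \cite{BoS}.

\begin{lemma}\label{factor}
Assume $(R_s)$. Let $X$ and $Y$ be smooth projective, with
$\dim X+a-b\leq s$. Then every morphism $\h(X)(a)\to\h(Y)(b)$ factors through
$\h(S)(b)$ for some smooth projective $S$ of dimension $\leq s$.
\end{lemma}

\begin{proof}
We may assume that $X$ is connected. The morphism is a cycle of dimension
$\dim X+a-b$ on $X\times Y$. By $(R_s)$ it is a $\Lambda$-linear combination of
cycles $(u,v)_*[S]$, where $S$ is smooth projective of that dimension and
$(u,v):S\to X\times Y$ is a morphism. Such a cycle is the composite of
${}^t\Gamma_u:\h(X)(a)\to\h(S)(b)$ and $\Gamma_v$.
\end{proof}

\section{Niveau}

\begin{definition}\label{def}
Let $X$ be smooth projective over $k$ and let $L/k$ be a field extension. We
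denote by $\F_rCH_i(X_L)$ the submodule of classes which are supported on $W_L$
for some closed subset $W\subset X$ of dimension $\leq i+r$. For $M=(X,p,n)$ we
put
$$\F_rCH_i(M_L)=CH_i(M_L)\cap\F_rCH_{i-n}(X_L).$$
We say that $CH_i(M)$ has \emph{niveau $\leq r$} if $\F_rCH_i(M_L)=CH_i(M_L)$
for all $L/k$. We say that $CH_*(M)$ has niveau $\leq r$ if this holds for all
$i$.
\end{definition}

The subset $W$ may depend on the class, but it must be defined over $k$. Note
that $\F_r=0$ for $r<0$, and that $\F_0$ contains the classes which come from
$k$. We need a form of Chow's moving lemma in which a cycle over $L$ is moved
together with a support defined over $k$. The proof is the classical one
\cite{Roberts}.

\begin{lemma}\label{move}
Let $X$ be smooth projective of pure dimension $d$, let $V_1,\dots,V_s$ be
closed subsets of $X$, and let $z\in\F_rCH_i(X_L)$. There are closed subsets
$W\subset X$ and $T\subset W_L$ such that, for all $j$,
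$$\dim(W\cap V_j)\leq i+r+\dim V_j-d,\qquad
\dim(T\cap V_{j,L})\leq i+\dim V_j-d,$$
and such that $z$ is the sum of a class supported on $T$ and a class coming
from $CH_i(X)$.
\end{lemma}

\begin{proof}
Start with closed subsets $W\subset X$ and $T\subset W_L$, of dimensions at
most $i+r$ and $i$, such that $z$ is supported on $T$. Embed $X$ in a
projective space, with hyperplane class $h$, and let $\A$ be the affine space
of $(d+1)$-tuples of linear forms. A general point of $\A$ defines a finite
flat morphism $\phi:X\to\PP^d$ which is \'etale at any prescribed finite set of
geometric points. Pulling back the diagonal of $\PP^d$ by $\phi\times\phi$
gives
\begin{equation}\label{chow}
\Delta_X=\sum_{a=0}^d h^a\times h^{d-a}-\rho\qquad\text{in }CH_d(X\times X),
\end{equation}
where $\rho$ is supported on the closure $R$ of
$(X\times_{\PP^d}X)-\Delta_X$. Both projections $R\to X$ are finite. For $Y$
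closed in $X$ or in $X_L$, let $R(Y)$ be the second projection of
$R\cap(Y\times X)$. It is closed, and $\dim R(Y)\leq\dim Y$.

Given closed subsets $Y$ and $V$ of $X_L$, we claim that for general $\phi$
\begin{equation}\label{excess}
\dim(R(Y)\cap V)\leq\max\{\dim Y+\dim V-d,\ \dim(Y\cap V)-1\}.
\end{equation}
It is enough to bound the dimension of $R\cap(Y\times V)$. For two distinct
geometric points $y$ and $v$, the condition $\phi(y)=\phi(v)$ has codimension
$d$ in $\A$. So for general $\phi$ the part of $R\cap(Y\times V)$ off the
diagonal has dimension at most $\dim Y+\dim V-d$. A point $(y,y)$ lies on $R$
only if $\phi$ is ramified at $y$, and a general $\phi$ is \'etale at some
point of each geometric component of $Y\cap V$. This proves (\ref{excess}).

We impose (\ref{excess}) for the pairs $(W_L,V_{j,L})$ and $(T,V_{j,L})$. All
our conditions hold outside the zero locus of a non-zero polynomial with
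coefficients in $\bar L$. Expand this polynomial in a basis of $\bar L$ over
$\bar k$, and take the norm to $k$ of a non-zero component. We find a dense
open subset $U\subset\A$, defined over $k$, all of whose $\bar k$-points
satisfy the conditions. If $k$ is infinite, choose $\phi\in U(k)$. If $k$ is
finite, choose points of $U$ over the extensions of degrees $m+1$ and $m$, for
$m$ large. Push the two identities (\ref{chow}) down to $k$ and subtract them.
This gives (\ref{chow}) over $k$, with $R_{\bar k}$ now a finite union of sets
as above, so that (\ref{excess}) still holds.

By (\ref{chow}) we have $z=\deg(h^i\cdot z)\,h^{d-i}-\rho_*z$. The first term
comes from $k$, and the second is supported on $R(T)\subset R(W)_L$. Replace
$z,T,W$ by $-\rho_*z,R(T),R(W)$ and repeat. By (\ref{excess}), the required
bounds hold after $d+1$ steps.
\end{proof}

\begin{lemma}\label{functorial}
Morphisms of motives over $k$ preserve $\F_r$. In particular, definition
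\ref{def} does not depend on the presentation of $M$.
\end{lemma}

\begin{proof}
We may assume $r\geq0$. Let $X$ be of pure dimension $d$, let $f$ be a cycle of
dimension $d+m$ on $X\times Y$, and let $z\in\F_rCH_i(X_L)$. For $j\geq0$, let
$V_j\subset X$ be the closed subset over which the fibres of the support $|f|$
have dimension $\geq j$. Then $\dim V_j\leq d+m-j$. Classes coming from $k$ are
sent into $\F_0$. So by lemma \ref{move} we may assume that $z$ is supported on
$W_L$, with $\dim(W\cap V_j)\leq i+m+r-j$ for all $j$. Then
$|f|\cap(W\times Y)$ has dimension at most $i+m+r$, and its projection to $Y$
supports $f_*z\in CH_{i+m}(Y_L)$.
\end{proof}

\begin{proposition}\label{key}
Assume $(R_r)$. Let $X$ and $Y$ be smooth projective, with $X$ of pure
dimension $d$. Let $\Gamma\in CH_d(X\times Y)$ be supported on $V\times Y$,
where $\dim V\leq d-i$. Then for every $z\in\F_rCH_i(X_L)$ there are a smooth
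projective $k$-variety $Z$ of dimension $\leq r$, a morphism
$g:\h(Z)(i)\to\h(Y)$ over $k$ and a class $y\in CH_0(Z_L)$ such that
$$\Gamma_*z=g_*y.$$
\end{proposition}

\begin{proof}
We may assume that $r\geq0$ and $0\leq i\leq d$. By taking disjoint unions, we
see that the classes of the form $g_*y$ make up a submodule $G$ of $CH_i(Y_L)$.
It contains the classes coming from $k$, for which $Z=\Spec k$ will do.

Enlarge $V$ so that it is reduced of pure dimension $d-i$, and let
$\gamma\in CH_d(V\times Y)$ be a class mapping to $\Gamma$. Since $k$ is
perfect, the non-smooth locus $B$ of $V$ has dimension $<d-i$. Apply lemma
\ref{move} to $V$ and $B$. We may then assume that $z$ is the image of a class
$\zeta\in CH_i(T)$, where
$$T\subset W_L,\qquad T\cap B_L=\emptyset,\qquad \dim(W\cap V)\leq r.$$

Put $U=X-B$ and $V^\circ=V-B$. The inclusion $\iota:V^\circ\to U$ is a closed
embedding of smooth varieties, of codimension $i$. Write $\delta$ for diagonal
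embeddings. The scheme $T\cap V_L$ is proper over $L$, and $\Gamma_*z$ is the
push-forward to $Y_L$ of the refined intersection
$$\delta_X^!(\zeta\times\gamma)\in CH_i((T\cap V_L)\times Y).$$
As $T\subset U_L$, this class can be computed over $U$. The pull-back of
$\delta_U$ to $U\times V^\circ$ is the embedding
$(\iota\times\id)\circ\delta_{V^\circ}$, which is again regular of codimension
$d$. Hence, by \cite[Th.~6.2(c) and 6.5]{Fulton},
$$\delta_X^!(\zeta\times\gamma)=\delta_{V^\circ}^!(\iota^!\zeta\times\gamma).$$
Write $\iota^!\zeta=\sum m_x[x]$ in $CH_0(T\cap V_L)$. We obtain
$$\Gamma_*z=\sum m_x\,\Nm_{\kappa(x)/L}(\gamma_x),$$
and it remains to show that each $\Nm_{\kappa(x)/L}(\gamma_x)$ lies in $G$.

The image $\xi$ of $x$ in $V^\circ$ belongs to $W\cap V$. Its closure in $X$
therefore has dimension $\leq r$. Put $K=\kappa(\xi)$, so that
$\gamma_x=(\gamma_\xi)_{\kappa(x)}$. Let $Z$ be a smooth projective connected
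variety mapping onto the closure of $\xi$ by a generically finite morphism.
Extend $(\gamma_\xi)_{k(Z)}$ to a class
$$g\in CH_{\dim Z+i}(Z\times Y)=\Hom(\h(Z)(i),\h(Y)).$$
Let $K_a$ and $l_a$ be the residue fields and the lengths of the local factors
of the Artin ring $k(Z)\otimes_K\kappa(x)$. Each $K_a$ defines a finite
morphism $\Spec K_a\to Z_L$ lying over the generic point of $Z$. Let
$y_a\in CH_0(Z_L)$ be the push-forward of its fundamental class. Then
$$g_*y_a=\Nm_{K_a/L}\big((\gamma_\xi)_{K_a}\big)
=[K_a:\kappa(x)]\,\Nm_{\kappa(x)/L}(\gamma_x).$$
Since $\sum l_a[K_a:\kappa(x)]=[k(Z):K]$, the class
$[k(Z):K]\,\Nm_{\kappa(x)/L}(\gamma_x)$ lies in $G$. By $(R_r)$ the degrees
$[k(Z):K]$ generate the unit ideal of $\Lambda$ as $Z$ varies, and the
proposition follows.
\end{proof}

With rational coefficients, the niveau can be read on algebraically trivial
cycles over a single field. Fix an algebraically closed field $\Omega$ of
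infinite transcendence degree over $k$.

\begin{proposition}\label{rational}
Let $M=(X,p,n)\in\M(k,\Q)$ and let $r\geq0$. Suppose that
$CH_i(M_\Omega)_\alg$ is supported on a closed subset $W\subset X_\Omega$ of
dimension $\leq i-n+r$. Then $CH_i(M)$ has niveau $\leq r$.
\end{proposition}

\begin{proof}
We may assume $n=0$. Let $z\in CH_i(M_L)$. Extension of the base field is
injective on the rational Chow groups of any scheme of finite type, in
particular on those of open subsets of $X$. We may therefore assume that $k$ is
algebraically closed. We may also assume that $L$ is the function field of a
smooth connected $k$-variety. Spread $z$ out over this variety, take the fibre
at a $k$-point and apply $p_*$. This gives $z_0\in CH_i(M)$ such that $z-z_0$ is
algebraically trivial. As $z_0\in\F_0$, we may replace $z$ by $z-z_0$.

The subset $W$ is defined over a subfield $k(S)\subset\Omega$, with $S$ smooth
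and connected over $k$. After shrinking $S$, it spreads out to a closed subset
$\mathcal W\subset S\times X$ with fibres of dimension $\leq i+r$. The function
field of $S_L$ embeds in $\Omega$ over $k(S)$. By the hypothesis and by
injectivity, the pull-back of $z$ to $((S\times X)-\mathcal W)_L$ vanishes over
the generic point of $S_L$. It thus vanishes over a dense open subset of $S_L$,
and this subset contains a point $s\in S(k)$. Taking the fibre at $s$, we see
that $z$ is supported on $(\mathcal W_s)_L$.
\end{proof}

If $CH_i(M)_\alg$ is representable in the sense of \cite{Vial1}, it is generated
by a correspondence of dimension $i-n+1$ from a curve over $\Omega$. The
projection of this correspondence to $X_\Omega$ supports
$CH_i(M_\Omega)_\alg$, so $CH_i(M)$ has niveau $\leq1$.

\section{Main theorem}

We first decompose the projector of a motive. The spreading argument is the
one of \cite{BS,Par,Lat,Totaro}; proposition \ref{key} is inserted at each
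step.

\begin{proposition}\label{decomp}
Let $M=(X,p,0)$, with $X$ of pure dimension $d$, and let $f:N\to M$ be a
morphism of motives. Let $c\geq0$. For $0\leq i<c$, let $r_i$ be an integer
such that $(R_{r_i})$ holds and
$$CH_i(M_L)=f_*CH_i(N_L)+\F_{r_i}CH_i(M_L)\qquad\text{for all }L/k.$$
Then there are a motive $Q=\bigoplus_{0\leq i<c}\h(Z_i)(i)$ with
$\dim Z_i\leq r_i$, and morphisms $g:Q\to M$, $a:\h(X)\to N$ and
$b:\h(X)\to Q$, such that
$$\Gamma:=p-f\circ a-g\circ b\in CH_d(X\times X)$$
is supported on $V\times X$ for a closed subset $V$ of dimension $\leq d-c$. In
particular, if $c>d$ then $(f,g):N\oplus Q\to M$ has a section.
\end{proposition}

\begin{proof}
For $c=0$ take $\Gamma=p$. Suppose that $Q,g,a,b,V$ have been found for $c=i$,
and let us pass to $c=i+1$. Give $V$ its reduced structure. Since
$\Gamma=p\circ\Gamma$, the class $\Gamma$ is the push-forward of some
$\gamma\in CH_d(V\times M)$.

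Let $\eta$ be the generic point of a component of $V$ of dimension $d-i$. By
hypothesis, the restriction $\gamma_\eta\in CH_i(M_{\kappa(\eta)})$ can be
written $f_*u+z$ with $z\in\F_{r_i}CH_i(M_{\kappa(\eta)})$. Now
$$z=p_*z=f_*a_*z+g_*b_*z+\Gamma_*z.$$
Proposition \ref{key} gives $\Gamma_*z=g'_*y$, for a morphism
$g':\h(Z)(i)\to\h(X)$ with $\dim Z\leq r_i$. Replacing $g'$ by $p\circ g'$, we
may assume that it takes values in $M$. Do this for each of the finitely many
points $\eta$. Add the motives $\h(Z)(i)$ to $Q$, extend $g$ by the morphisms
$g'$, and extend $b$ by zero. This leaves $\Gamma$ unchanged, and each
$\gamma_\eta$ is now the image under $(f,g)$ of a class in
$CH_i((N\oplus Q)_{\kappa(\eta)})$.

Extend these classes to a class $\beta\in CH_d(V\times(N\oplus Q))$. Then
$\gamma-(f,g)\circ\beta$ vanishes over every $\eta$. By localization it is
supported on $V'\times X$, with $\dim V'\leq d-i-1$. The push-forward of
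$\beta$ along $V\subset X$ is a morphism $(a',b'):\h(X)\to N\oplus Q$.
Replacing $a,b,V$ by $a+a',b+b',V'$ completes the induction. Finally, if $c>d$
then $V$ is empty, so $p=f\circ a+g\circ b$.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be a perfect field, $\Lambda$ a commutative ring and $r$ an integer.
Assume that $r\leq3$, or that the exponential characteristic of $k$ is
invertible in $\Lambda$, or more generally that $(R_r)$ holds. For
$M=(X,p,n)\in\M(k,\Lambda)$ the following are equivalent.
\begin{itemize}
\item[$i)$] $CH_*(M)$ has niveau $\leq r$.
\item[$ii)$] For each $i$ there is a closed subset $W_i\subset X$ of dimension
  $\leq i-n+r$ such that $CH_i(M_L)$ is supported on $(W_i)_L$ for all $L/k$.
\item[$iii)$] $M$ is a direct summand of a finite sum $\bigoplus_i\h(Z_i)(i)$,
  where the $Z_i$ are smooth projective of dimension $\leq r$.
\end{itemize}
If $\Lambda=\Q$ and $r\geq0$, they are also equivalent to:
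\begin{itemize}
\item[$iv)$] For each $i$, the group $CH_i(M_\Omega)_\alg$ is supported on a
  closed subset of $X_\Omega$ of dimension $\leq i-n+r$.
\end{itemize}
\end{theorem}

\begin{proof}
After twisting we may assume $n=0$. The implications $ii\Rightarrow i$ and
$ii\Rightarrow iv$ are clear, and $iv\Rightarrow i$ is proposition
\ref{rational}.

$i\Rightarrow iii$. By lemma \ref{functorial} we may take $X$ of pure dimension
$d$. Apply proposition \ref{decomp} with $N=0$, $c=d+1$ and $r_i=r$ for all
$i$.

$iii\Rightarrow ii$. Let $(g_j):\bigoplus_j\h(Z_j)(j)\to M$ be a morphism with
a section. The group $CH_i(M_L)$ is the sum of the groups
$(g_j)_*CH_{i-j}(Z_{j,L})$ for $j\leq i$. Each $g_j$ is represented by a cycle
of dimension $\leq r+j$ on $Z_j\times X$. Take for $W_i$ the union, over
$j\leq i$, of the projections of these cycles to $X$.
\end{proof}

The same proof works with $r$ replaced by a sequence $(r_i)$, provided that
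each $(R_{r_i})$ holds and $i+r_i$ is non-decreasing. Thus $CH_i(M)$ has niveau
$\leq r_i$ for all $i$ if and only if $M$ is a summand of some
$\bigoplus_i\h(Z_i)(i)$ with $\dim Z_i\leq r_i$.

In $iv)$ it is enough that $\Omega\supset k$ have infinite transcendence degree
over the prime field, as when $k=\Omega=\C$. Indeed, one can apply the theorem
over the perfect closure of a finitely generated field of definition of $M$,
and then extend $iii)$ to $k$.

We now ask when the summand in $iii)$ is itself a direct sum. We use two facts
on finite-dimensional motives with rational coefficients \cite{Kimura}. Motives
of curves are finite-dimensional, and a numerically trivial endomorphism of a
finite-dimensional motive is nilpotent. Since endomorphisms modulo numerical
equivalence form a finite-dimensional algebra, every endomorphism of a
finite-dimensional motive is algebraic over $\Q$. The same is then true of any
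endomorphism $vu$ which factors through such a motive, because
$vu\,\Pi(vu)=v\,\Pi(uv)\,u$ for every polynomial $\Pi$.

\begin{lemma}\label{cut}
Let $M$ be a direct summand of $P\oplus Q$, and let $x\in\End(M)$ be the
composite $M\to P\to M$. Assume either that $\Lambda=\Q$ and $x$ is algebraic
over $\Q$, or that $\Hom(Q,P)=0$. Then $M\simeq P'\oplus Q'$, where $P'$ is a
summand of $P$ and $Q'$ is a summand of $Q$.
\end{lemma}

\begin{proof}
The first case is Fitting's lemma. The algebra $\Q[x]$ is finite-dimensional,
so $M=P'\oplus Q'$ with $x$ invertible on $P'$ and nilpotent on $Q'$. The
identity of $P'$ then factors through $P$. The identity of $Q'$ factors through
$Q$, because $1-x$ does and is invertible on $Q'$.

In the second case the projector $e\in\End(P\oplus Q)$ onto $M$ is a triangular
matrix. Its diagonal part $e'$ is a projector. The matrix $ee'+(1-e)(1-e')$ is
triangular with identity diagonal, hence invertible, and it conjugates $e'$ to
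$e$.
\end{proof}

Suppose for a moment that $k$ is algebraically closed. With rational
coefficients, the motive of a surface $S$ is the sum of Lefschetz motives, of
twisted $\h_1$'s of abelian varieties, and of its transcendental part $t_2(S)$
\cite{KMP}. The latter has homology only in degree $2$, has Chow groups only in
dimension $0$ over every extension of $k$, and satisfies
$t_2(S)^\vee\simeq t_2(S)(-2)$.

With integral coefficients, a point on a connected curve $C$ gives
$\h(C)=\one\oplus\h_1(C)\oplus\one(1)$. We extend $\h_1$ additively to
disconnected curves. One has $\Hom(\h_1(C),\h_1(C'))=\Hom(J(C),J(C'))$. So a
direct factor $A$ of a product of Jacobians defines an integral motive
$\h_1(A)$.

\begin{theorem}\label{sum}
Let $M\in\M(k,\Lambda)$.
\begin{itemize}
\item[$a)$] Let $\Lambda=\Q$. Assume that $r\leq2$, or that $M$ is
  finite-dimensional, or that all smooth projective $k$-varieties of dimension
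  $<r$ have finite-dimensional motives. Then $CH_*(M)$ has niveau $\leq r$ if
  and only if $M\simeq\bigoplus_iM_i(i)$, where each $M_i$ is a summand of the
  motive of a smooth projective variety of dimension $\leq r$.
\item[$b)$] Let $\Lambda=\Q$ and let $k$ be algebraically closed. Then
  $CH_*(M)$ has niveau $\leq2$ if and only if $M$ is a direct sum of Lefschetz
  motives, twisted $\h_1$'s of abelian varieties, and twisted summands of
  transcendental motives of surfaces. It has niveau $\leq1$ if and only if
  there is such a decomposition without terms of the third kind.
\item[$c)$] Let $\Lambda=\Z$ and let $k$ be algebraically closed, of any
  characteristic. Then $CH_*(M)$ has niveau $\leq1$ if and only if
  $$M\simeq\bigoplus_i\big(\one(i)^{\oplus n_i}\oplus\h_1(A_i)(i)\big),$$
  where the $A_i$ are direct factors of products of Jacobians.
\end{itemize}
\end{theorem}

\begin{proof}
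In each case the ``if'' part follows from theorem \ref{main}. For the converse,
that theorem makes $M$ a summand of $\bigoplus_{i=0}^m\h(Z_i)(i)$ after a
twist, with $\dim Z_i$ bounded by the niveau.

$a)$ We show by induction on $m$ that $M\simeq\bigoplus M_i(i)$ with $M_i$ a
summand of $\h(Z_i)$. Put $P=\h(Z_0)$ and $Q=\bigoplus_{i\geq1}\h(Z_i)(i)$. By
lemma \ref{cut} it is enough to show that $x$ is algebraic. This is clear if
$M$ is finite-dimensional, a property inherited by summands. In the other cases
observe that $(1-x)x$ factors through a morphism $P\to Q$. By lemma
\ref{factor}, this morphism factors through $\bigoplus_{i\geq1}\h(S_i)(i)$ with
$\dim S_i\leq r-i<r$. The latter motive is finite-dimensional, by assumption or
because $r\leq2$. So $x-x^2$ is algebraic, and hence so is $x$.

$b)$ By $a)$ we may assume that $M$ is a summand of $\h(Z)$ with $\dim Z\leq2$.
Write $\h(Z)=P_1\oplus\dots\oplus P_s\oplus t_2(S)$, where $S$ is the union of
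the two-dimensional components of $Z$ and each $P_j$ is a Lefschetz motive or a
twisted $\h_1$. The $P_j$ are finite-dimensional, so lemma \ref{cut} applies
$s$ times. Thus $M$ is a sum of summands of the $P_j$ and of $t_2(S)$. A
summand of $\h_1(A)$ is the $\h_1$ of an abelian variety, since
$\End(\h_1(A))=\End(A)\otimes\Q$. In niveau $\leq1$ the surface $S$ is empty.

$c)$ Here $M$ is a summand of a finite sum $\bigoplus_jP_j$, where $P_{2i}$ is
a sum of copies of $\one(i)$ and $P_{2i+1}=\h_1(C_i)(i)$ for a curve $C_i$. For
$j>j'$ we have $\Hom(P_j,P_{j'})=0$. Indeed, the relevant Chow groups either
vanish for dimension reasons or are generated by fundamental classes of curves
or of products of two curves, and the projectors onto $\h_1$ kill these
classes. By lemma \ref{cut}, $M$ is a sum of summands of the $P_j$. These have
the stated form.
\end{proof}

The last sentence of $b)$, combined with proposition \ref{rational}, recovers
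the main theorem of \cite{Vial1}. In $c)$ it would not be enough to look at
cycles over $\Omega$. A complex Enriques surface has no non-zero algebraically
trivial cycle over $\Omega$, but its Picard group has torsion. The next example
shows that a direct sum decomposition need not exist in the generality of
theorem \ref{main}, even for $r=1$.

\begin{example}\label{counter}
Take $k=\Q$ and $\Lambda=\Z$. Let $C$ be the conic $x^2+y^2+z^2=0$ and $E$ the
cubic $x^3+2y^3+4z^3=0$. Zero-cycles on $C$ have even degree, since $C$ has no
real point. Zero-cycles on $E$ have degree divisible by $3$. Indeed, a number
field of degree prime to $3$ has a place above $2$ with ramification index
prime to $3$, and at this place the non-zero terms of the equation have
distinct valuations.

Choose $u\in CH_0(C)$ of degree $2$ and $v\in CH_0(E)$ of degree $3$, and put
$P=\h(C)\oplus\h(E)(1)$. The morphisms
$$s=(-[C],v):\one(1)\to P,\qquad t=(u,[E]):P\to\one(1)$$
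satisfy $ts=1$. Let $M$ be the image of the projector $1-st$; its Chow groups
have niveau $\leq1$. On the Betti homology group
$H_2(P)=H_2(C)\oplus H_0(E)$, this projector is the rank one matrix
$\left(\begin{smallmatrix}3&1\\-6&-2\end{smallmatrix}\right)$.

Suppose that $M\simeq\bigoplus M_i(i)$, where the $M_i$ are summands of motives
of varieties of dimension $\leq1$. Let $q\in\End(P)$ be the projection onto $M$
followed by the projector onto $\bigoplus_{i\leq0}M_i(i)$. Then $q$ is the
identity on $H_0(P)$ and is zero on $H_3(P)$ and $H_4(P)$. On $H_2(P)$ it is
either $0$ or $1-st$. The diagonal entries of $q$ are correspondences $q_C$ on
$C$ and $q_E$ on $E$. By the Lefschetz formula,
$\deg(q_C\cdot\Delta_C)=1$ in the first case, and $\deg(q_E\cdot\Delta_E)=-2$
in the second. Both are impossible, so $M$ has no such decomposition.
\end{example}

For the motive of a variety, roughly half of the Chow groups suffice. For $r=1$
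and rational coefficients, compare \cite[Rem.~3.8]{VialProj}.

\begin{corollary}\label{half}
Let $r\geq0$ and assume $(R_r)$. Let $X$ be smooth projective of pure dimension
$d$. Then $\h(X)$ belongs to $\M_{\leq r}(k,\Lambda)$ if and only if $CH_i(X)$
has niveau $\leq r$ for all $i$ with $2i<d-r$.
\end{corollary}

\begin{proof}
The condition is necessary by theorem \ref{main}. Conversely, let $c\geq0$ be
minimal with $2c\geq d-r$. Proposition \ref{decomp} gives
$\Delta_X=\alpha+\Gamma$, where $\alpha$ factors through an object of
$\M_{\leq r}$ and $\Gamma$ is supported on $V\times X$ with
$\dim V\leq d-c\leq c+r$. Transpose this identity and apply it to a class
$z\in CH_i(X_L)$ with $i\geq c$. The morphism ${}^t\alpha$ also factors through
an object of $\M_{\leq r}$, so ${}^t\alpha_*z\in\F_r$ by theorem \ref{main} and
lemma \ref{functorial}. The class ${}^t\Gamma_*z$ is supported on $V_L$, so it
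lies in $\F_r$ too. Hence $CH_*(X)$ has niveau $\leq r$, and theorem \ref{main}
applies.
\end{proof}

This range cannot be shortened. Take $k=\C$ and $\Lambda=\Q$, and let $l\geq0$
satisfy $2l<d-r$. Let $Y\subset\PP^{d-l+1}$ be a smooth complete intersection
defined by forms $f_0,\dots,f_l$ of the same large degree. The hypersurface
$X=\{\sum t_jf_j=0\}$ in $\PP^l\times\PP^{d-l+1}$ is smooth of dimension $d$.
By the Cayley trick \cite{Jiang}, $\h(X)$ is the sum of $\h(Y)(l)$ and of
Lefschetz motives. So $CH_i(X)$ has niveau $\leq0$ for $i<l$. But $Y$ has
dimension $d-2l>r$ and positive geometric genus, so $CH_0(Y)$ does not have
niveau $\leq r$, by the argument of \cite{BS}. Hence neither does $CH_l(X)$.

\begin{corollary}\label{CK}
Let $k$ be algebraically closed and $\Lambda=\Q$. Let $X$ be smooth projective
of pure dimension $d$. Assume that $CH_i(X_\Omega)_\alg$ is supported in
dimension $i+2$ whenever $2i<d-2$. Then $X$ has a Chow--K\"unneth decomposition
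with
$$\h_{2i}(X)\simeq\one(i)^{\oplus n_i}\oplus T_i(i-1),\qquad
\h_{2i+1}(X)\simeq\h_1(A_i)(i),$$
where $A_i$ is an abelian variety and $T_i$ is a summand of the transcendental
motive of a surface. This decomposition satisfies Murre's conjectures (B) and
(D): the group $CH_l(\h_m(X))$ vanishes unless $2l\leq m\leq d+l$, and the
cycle class map is injective on $CH_l(\h_{2l}(X))$.
\end{corollary}

\begin{proof}
The decomposition follows from proposition \ref{rational}, corollary \ref{half}
and theorem \ref{sum}, by grouping the terms according to their homological
degree. Each term is of the form $P(l)$, where $P$ has homology only in one
degree $w\in\{0,1,2\}$ and Chow groups only in dimension $0$. This term lies in
$\h_m(X)$ with $m=2l+w$. That gives (D) and the bound $2l\leq m$.

By duality $\h(X)$ also has a summand $P'(d-l-w)$, where $P'=P^\vee(w)$ is of
the same type as $P$. If $m>d+l$, then $d-l-w<0$. So $P'$ has no Chow groups
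over any extension of $k$, and $P'=0$ by theorem \ref{main} with $r=-1$.
\end{proof}

For $d\leq4$ the hypothesis only concerns zero-cycles. In these dimensions Vial
\cite{VialCK} constructed a self-dual decomposition satisfying (B) and (D) when
$X$ is fibred over a surface by varieties with trivial $CH_0$.

Finally, the theorem extends to mixed motives. Assume that the exponential
characteristic of $k$ is invertible in $\Lambda$. Voevodsky's category
$DM_{gm}(k,\Lambda)$ carries a bounded weight structure whose heart is
$\M(k,\Lambda)$. Each object $E$ has a weight complex $t(E)$, which is a bounded
complex of Chow motives. For every additive functor $G$ from $\M(k,\Lambda)$ to
abelian groups, $E\mapsto H_0(G(t(E)))$ is a homological functor; see
\cite{Bondarko,BoS}. By lemma \ref{functorial} this applies to
$$G_{i,L}(P)=CH_i(P_L)/\F_rCH_i(P_L).$$
For $r<0$ one gets the Chow-weight homology of Bondarko and Sosnilo, and in that
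case the next statement is due to them \cite{BoS}.

\begin{corollary}\label{mixed}
An object $E$ of $DM_{gm}(k,\Lambda)$ lies in the thick triangulated
subcategory generated by $\M_{\leq r}(k,\Lambda)$ if and only if the complex
$G_{i,L}(t(E))$ is acyclic for all $i$ and all $L/k$.
\end{corollary}

\begin{proof}
The objects satisfying the acyclicity condition form a thick triangulated
subcategory. It contains $\M_{\leq r}$ by theorem \ref{main}.

Conversely, let $E$ satisfy the condition. We say that $P[j]$ has weight $j$
when $P$ is a Chow motive. After a shift, $E$ has weights in $[0,m]$, and we
argue by induction on $m$. The case $m=0$ is theorem \ref{main}. If $m>0$, a
weight filtration of $E$ gives morphisms $P_0\to E_1\to E$ with the following
properties. The object $E_1$ is the cone of the last differential
$f:P_1\to P_0$ of $t(E)$, and the cone of $E_1\to E$ has weights in $[2,m]$.

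All the maps $G_{i,L}(f)$ are surjective. Proposition \ref{decomp}, applied
after a twist, gives $Q\in\M_{\leq r}$ and $g:Q\to P_0$ such that
$(f,g):P_1\oplus Q\to P_0$ has a section. The kernel $K$ of $(f,g)$ is a Chow
motive, and the cone of $Q\to E_1$ is $K[1]$. So the cone $E'$ of $Q\to E$ has
weights in $[1,m]$. It satisfies the acyclicity condition, because $Q$ and $E$
do. By induction $E'$ lies in the subcategory generated by $\M_{\leq r}$, and
therefore so does $E$.
\end{proof}

\end{document}
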